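# Periodic orbits of outer billiards about polygons and polytopes: beyond Culter's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Culter proved that the outer billiard about a convex polygon has periodic orbits of rotation number one arbitrarily far from the table. We show that every $n$-gon has such an orbit of period less than $6\cdot16^n$, whatever its shape. For almost every $n$-gon with $n\ge4$, every integer $N\ge3$ not divisible by 4 is the period of such an orbit. We extend the existence of arbitrarily distant periodic orbits to almost every convex polytope in $\mathbb R^{2d}$. Finally, we prove Tabachnikov's conjectured hyperbolic analogue of Culter's theorem for all polygons outside a nowhere dense null set.

## 1. Introduction

Let $P\subset\mathbb R^{2d}$ be a convex polytope with nonempty interior, and let $\omega$ be the standard symplectic form; in the plane, $\omega=\det$. Call $x$ *regular* if some vertex $z$ is the **unique** maximizer of $\omega(\cdot,z-x)$ on $P$. In that case put $T(x)=2z-x$. Two different vertices cannot both qualify, since adding their inequalities gives $0>0$.

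In the plane, $T$ is the usual outer billiard map on its usual domain. In higher dimensions it is the symplectic outer billiard of [5]. All our orbits consist of regular points, and *period* means least period under $T$.

A planar periodic orbit has *rotation number one* if the vertices $z_0,z_2,z_4,\dots$ used at even times go once clockwise around $P$ during one period of $T^2$. Far from $P$, this says that the $T^2$-trajectory makes one turn around $P$, as in [1].

### Previous results

The best result I know for general polygons is Culter's theorem [1]: there are periodic orbits of rotation number one outside every compact set. It is remarked in [1] that they are stable and have positive lower density. Their periods are divisible by 4, and they come from a recurrence argument whose tolerance depends on $P$. Park [4] recently extended the theorem to refractive outer billiards. More is known for special families, such as lattice polygons [2] and kites [3].

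For *smooth* tables in $\mathbb R^{2d}$, Albers, Chavez Caliz and Tabachnikov [6], extending [5], found a $q$-periodic orbit for every odd $q\ge3$; see also [7]. This statement fails for polytopes, because limits of these orbits need not be regular. For example, no trapezoid has an orbit of odd period (§3).

Tabachnikov [8] conjectured that every polygonal outer billiard in the hyperbolic plane has a periodic orbit, possibly on the circle at infinity. Known cases include "large" polygons and certain tiling polygons [9, 10].

### New results

The first theorem contains Culter's theorem and makes it uniform in the table.

**Theorem 1.** Let $P$ be any convex $n$-gon. For every $k\ge1$ there are $k$ periodic orbits of rotation number one with distinct periods, all at most $4(k+21)16^{n-1}$.

Call $P$ *generic* if, for any two distinct vertices $A,B$, the numbers $\omega(B-A,C-A)$ are linearly independent over $\mathbb Q$ as $C$ ranges over the other vertices. This excludes countably many quadrics in the space of vertex tuples, so almost every polytope is generic.

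**Theorem 2.** Let $P$ be a generic convex $n$-gon with $n\ge4$. For **every** odd $q\ge3$ there are periodic orbits of rotation number one with periods $q$ and $2q$.

Call $P$ *triangular* if it has vertices $A,B,C$ with $\omega(B-A,C-A)>0$ such that, for all $Z\in P$,
$$\omega(B-A,Z-A)\ge0,\quad \omega(C-B,Z-B)\ge0,\quad \omega(A-C,Z-C)\ge0. \tag{1}$$
Equivalently, the $\omega$-orthogonal projection to the plane $ABC$ maps $P$ onto the triangle $ABC$. In dimension two, only triangles are triangular.

**Theorem 3.** Let $P\subset\mathbb R^{2d}$ be a generic convex polytope. Then $T$ has an open set of periodic points outside every compact set. More precisely:

- if $P$ is not triangular, every sufficiently large odd integer is a period;
- if $P$ is triangular, every odd multiple of 3 is a period.

The orbits in Theorems 1–3 persist under small perturbations of the vertices. For large $N$, the orbit of period $N$ lies in a shell $cN\le|x|\le CN$, where $c,C>0$ depend only on $P$.

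For a compact convex polygon in the hyperbolic plane $\mathbb H$, let $\rho\in(0,\frac12]$ be the rotation number of the outer billiard on the circle at infinity (§6). Call the polygon *exceptional* if it has no periodic orbit in $\mathbb H$ or at infinity.

**Theorem 4.** Let $P\subset\mathbb H$ be a compact convex $n$-gon.

(a) If $\rho>1/3$, there is an orbit of period 3 in $\mathbb H$. If $0<q\rho-p<1/(nq)$ for some integers $p$ and $q\ge1$, there is an orbit in $\mathbb H$ whose period divides $q$.

(b) If $P$ is exceptional, then $\rho=[0;b_1,b_2,\dots]$ is irrational, $\rho<1/3$, and $b_k<n$ for every odd $k$.

(c) The exceptional $n$-gons form a nowhere dense set of measure zero.

I do not prove that the exceptional set is empty. Non-generic polytopes in dimension at least four are also left open.

## 2. The alternating area

Suppose that vertices $z_m$ and vectors $y_m$, $m\in\mathbb Z$, satisfy
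$$y_m+y_{m+1}=z_{m+1}-z_m. \tag{2}$$
Then the points $x_m=z_m-y_m$ satisfy $x_{m+1}=2z_m-x_m$. They form an orbit with reflection vertices $z_m$ exactly when each $z_m$ is the unique maximizer of $\omega(\cdot,y_m)$ on $P$. We then call the sequence *strict*. In a strict sequence $z_{m+1}\ne z_m$, since otherwise $y_{m+1}=-y_m$.

For odd $q$ and a cyclic word $z=(z_0,\dots,z_{q-1})\in P^q$, put
$$F(z)=\sum_{0\le i<j<q}(-1)^{j-i-1}\omega(z_i,z_j),\qquad y_m=\sum_{j=1}^{q-1}(-1)^{j-1}z_{m+j}.$$
The function $F$ is the generating function of [5, 6]. The sequence $y_m$ is the unique $q$-periodic solution of (2). Direct expansion shows that $F$ is invariant under cyclic shifts and under translations, and that
$$F=\omega(z_m,y_m)+(\text{terms without }z_m),\qquad 2F=\sum_m\omega(z_m,y_m). \tag{3}$$
So at a maximum of $F$, each $z_m$ maximizes $\omega(\cdot,y_m)$. The difficulty for polytopes is to exclude ties.

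A strict word of odd least period $q$ gives an orbit of period $q$. For small $\xi\ne0$, the points $x_m+(-1)^m\xi$ then form an orbit of period $2q$. In all our Euclidean constructions the $y_m$ are linear combinations of vertices that satisfy (2) identically. Since strictness is an open condition, the orbits persist when $P$ is perturbed.

Genericity controls ties as follows.

**Lemma 5.** Let $P$ be generic and let $A\neq B$ be vertices. Let $Y=\sum k_CC$ be an integer combination of vertices with $\sum k_C=0$. If $\omega(B-A,Y)=0$, then $k_C=0$ for all $C\ne A,B$. In particular $Y=k_B(B-A)$.

*Proof.* We have $\omega(B-A,Y)=\sum_{C\ne A,B}k_C\,\omega(B-A,C-A)$. ∎

Write $q=2r+1$, $a_i=z_{2i}$ and $Y_i=y_{2i}$, with indices modulo $q$. Then $z_{2i+1}=a_{i+r+1}$, so the word $a$ determines $z$, and
$$Y_i=\sum_{j=1}^r(a_{i-j}-a_{i+j}),\qquad Y_{i+1}-Y_i=a_i+a_{i+1}-2a_{i+r+1}. \tag{4}$$
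We also use the *energies*
$$E_m=\omega(y_m,y_{m+1})=\omega(z_m-z_{m+1},y_m)=\omega(z_{m+1}-z_m,y_{m+1}). \tag{5}$$

## 3. Every odd period in the plane: proof of Theorem 2

List the vertices clockwise as $A_1,\dots,A_n$. Call $(a_i)$ *ordered* if it is a cyclic shift of $A_1^{m_1}\cdots A_n^{m_n}$, where the exponents $m_j\ge0$ denote repetition. In this section, a *maximizer* is a word maximizing $F$ among ordered words of length $q$.

A word with at most two distinct letters has $F=0$. If $A,C,B$ are in clockwise order, the word $A^{q-2}CB$ has $F=\omega(B-A,C-A)>0$. So every maximizer uses at least three vertices.

**Step 1. In any maximizer, $a_i$ maximizes $\omega(\cdot,Y_i)$ on $P$.**

Let $a_s,\dots,a_t$ be the block occupied by a vertex $A$. Let $B$ and $B'$ be the next and the previous vertex of $P$ in clockwise order. Replacing $a_t$ by $B$, or $a_s$ by $B'$, keeps the word ordered. So (3) gives
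$$\omega(A-B,Y_t)\ge0,\qquad \omega(A-B',Y_s)\ge0 .$$
For $s\le i<t$, formula (4) and convexity give
$$\omega(A-B,Y_i-Y_{i+1})=2\omega(A-B,a_{i+r+1}-A)\ge0,$$
$$\omega(A-B',Y_{i+1}-Y_i)=2\omega(B'-A,a_{i+r+1}-A)\ge0 .$$
Hence $\omega(A-B,Y_i)\ge0$ and $\omega(A-B',Y_i)\ge0$ throughout the block. Since $P$ is convex, this proves the claim.

**Step 2. There are no ties.**

Otherwise, after a shift, $A=a_0$ has a neighbouring vertex $B$ with $\omega(B-A,Y_0)=0$. By Lemma 5 and (4), every vertex other than $A,B$ occurs equally often in the two halves $a_1,\dots,a_r$ and $a_{r+1},\dots,a_{2r}$.

Each vertex other than $A$ occupies an interval of $\{1,\dots,2r\}$. So any vertex other than $A,B$ that occurs must occupy both positions $r$ and $r+1$. The word therefore uses exactly three vertices $A,B,C$. All copies of $B$ lie in one half, so $Y_0=k(B-A)$ with $k\ne0$.

Since $n\ge4$, some side of the triangle $ABC$ is a diagonal of $P$. Apply to the word the affine map that permutes $A,B,C$ cyclically and takes $AB$ to this diagonal. This map preserves $\omega$ and the cyclic order of the three vertices, so the new word is again a maximizer.

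In the new word, $a_0$ is an endpoint of the diagonal, and $Y_0$ is nonzero and parallel to it. By Step 1 the diagonal lies on a support line of $P$, which is impossible.

Thus every maximizer is strict. It is ordered and nonconstant, so it has least period $q$ and rotation number one. Nearby orbits have period $2q$ and the same reflection vertices.

**Step 3. Distance from $P$.**

Define the norm
$$H(y)=\max_{v\in P-P}\omega(v,y).$$
Since $y_{m\pm1}=-y_m+O(1)$, formula (5) shows that both $E_{m-1}$ and $E_m$ equal $H(y_m)+O(1)$. They are equal to each other unless $z_{m-1}\ne z_{m+1}$, which happens at most $n$ times per period. Hence $H(y_m)=E_0+O(1)$, uniformly in $m$ and $q$.

The nonzero step $x_{2i+2}-x_{2i}=2(z_{2i+1}-z_{2i})$ changes at most $2n$ times per period. It is therefore constant for at least $q/(2n)$ consecutive values of $i$. So some $|x_m|$ is at least a constant times $q$, and by the preceding paragraph all of them are when $q$ is large. The bound $|x_m|=O(q)$ follows from the formula for $y_m$. ∎

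**Neither hypothesis can be dropped.** For a triangle it is classical that all periods are divisible by 3.

For a trapezoid, place the parallel sides at heights 0 and 1. For any odd word of vertices, the heights of the vectors $(-1)^my_m$ are integers. They change by at most 1 at each step and have opposite values at $m=0$ and $m=q$. So some $y_m$ is horizontal, and the word is not strict.

## 4. Polytopes: proof of Theorem 3

In higher dimensions there is no cyclic order to use. We show instead that a tie forces the maximum of $F$ to grow no faster than it does for a triangle.

For odd $q$ let $M(q)=\max_{P^q}F$. Since $F$ is affine in each variable, the maximum is attained at a word of vertices. In this section, *maximizer* means such a word. Put
$$\delta_q=M(q)-M(q-2),\qquad D=M(3)=\max_{A,B,C}\omega(B-A,C-A)>0 .$$
Note that $M(1)=0$, so $\delta_3=D$.

**Lemma 6.** For a maximizer of length $q\ge3$ we have $\delta_q\le E_m\le\delta_{q+2}$ for all $m$. Every maximizer has least period $q$, and
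$$\delta_{q+2}\ge 4M(q)/q-O(1). \tag{6}$$

*Proof.* Expansion gives the insertion identity, also used in [6]:
$$F(u,v,z_0,\dots,z_{q-1})=F(z)+\omega(u-x_0,v-x_0).$$
In the longer word, the vectors $y$ at the letters $u$ and $v$ are $v-x_0$ and $x_0-u$. So the last term is the energy of the inserted pair.

Consequently, deleting the pair $z_m,z_{m+1}$ from a word lowers $F$ by $E_m$. For a maximizer this gives $E_m\ge\delta_q$. Inserting $(u,v)=(z_0,z_{-1})$ raises $F$ by $\omega(y_0,-y_{-1})=E_{-1}$. By cyclic invariance, $E_m\le\delta_{q+2}$ for all $m$.

Thus the $\delta_q$ are positive and nondecreasing. Suppose that a maximizer repeats a word of length $q'<q$. The two words have the same vectors $y_m$, so (3) gives
$$M(q)\le\frac q{q'}M(q')\le\frac q{q'}\cdot\frac{q'-1}{q-1}M(q)<M(q),$$
a contradiction.

Finally, (2), (3) and (5) give
$$\sum_mE_m=4F-\sum_m\omega(z_m,z_{m+1})=4M(q)+O(q),$$
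which implies (6). ∎

**Lemma 7.** If $P$ is generic and a maximizer of length $q\ge3$ is not strict, then $\delta_q<qD/3$.

*Proof.* Put $s=\delta_q/D$. After a shift, $A=z_0$ and another vertex $B$ both maximize $\omega(\cdot,y_0)$. By Lemma 5, $y_0=k(B-A)$, and each of $A,B$ occurs at least $|k|$ times among $z_1,\dots,z_{q-1}$. All energies are positive, so $k\neq0$ and consecutive letters are distinct.

Let $\varphi=\omega(\cdot,B-A)$. On $P$, the function $\varphi-\varphi(A)$ has constant sign and absolute value at most $D$. Hence $|\varphi(u-v)|\le D$ for all $u,v\in P$. It follows that
$$\delta_q\le E_0=k\,\varphi(z_0-z_1)\le|k|D,$$
so $|k|\ge s$. Also $\varphi(y_0)=\varphi(y_q)=0$, so (2) gives
$$|\varphi(y_m)|\le D\min(m,q-m)\qquad(0\le m\le q).$$

Suppose that $\{z_m,z_{m+1}\}=\{A,B\}$ with $0\le m<q$. By (5),
$$|\varphi(y_m)|=|\varphi(y_{m+1})|=E_m\ge sD,$$
so $s\le m\le q-1-s$. The number $t$ of such indices is therefore at most $\max(0,q-2s)$.

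At least $2|k|+1$ letters of the word belong to $\{A,B\}$, and each lies in two of the $q$ consecutive pairs. Hence
$$4s+2\le2(2|k|+1)\le q+t\le\max(q,\,2q-2s).$$
In either case $s<q/3$. ∎

**Triangle words.** Let $A,B,C$ be vertices with $\Delta=\omega(B-A,C-A)>0$. Let $q=3k$ with $k$ odd, and take $(a_i)=A^kC^kB^k$. Counting letters in (4) gives, for $0\le i<k$,
$$Y_i=\min(k,\,2k-2i-1)\,(B-A)+\min(k,\,2i+1)\,(A-C). \tag{7}$$
The formulas for the other two blocks follow by cyclic symmetry.

With the origin at the centroid of $ABC$, we have $\omega(A,B-A)=\omega(A,A-C)=\Delta/3$. Each of the two coefficients in (7) sums to $(3k^2+1)/4$ over the block. By (3),
$$F=(3k^2+1)\Delta/4>q^2\Delta/12. \tag{8}$$

**The triangular case.** Choose $A,B,C$ as in (1). Both coefficients in (7) are positive. So $\omega(A-Z,Y_i)$ is a positive combination of the nonnegative numbers $\omega(B-A,Z-A)$ and $\omega(A-C,Z-C)$.

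The first is nonzero at every vertex $Z\ne A,B$, by genericity. The second equals $\Delta$ at $Z=B$. The same argument applies to the other blocks, so the word is strict. It has least period $3k$, and by (7) all the $|y_m|$ are comparable to $k$.

**The non-triangular case.** Choose $A,B,C$ with $\Delta=D$. After a cyclic relabelling, some vertex $Z$ has $\omega(B-A,Z-A)=-\eta<0$.

In the triangle word, replace $a_0,\dots,a_{l-1}$ by $Z$, where $l\le k/2$. The second-order terms in the change of $F$ are multiples of $\omega(Z-A,Z-A)=0$. So by (3) and (7), $F$ changes by exactly
$$\sum_{i<l}\omega(Z-A,Y_i)=lk\eta+l^2\omega(Z-A,A-C).$$
Taking $l$ to be a small fixed fraction of $k$ makes this at least a positive constant times $k^2$.

By (8) and the monotonicity of $M$, there is $\varepsilon>0$ such that $M(q)\ge(D/12+\varepsilon)q^2$ for all large odd $q$. By (6), $\delta_q>qD/3$ for all large odd $q$. Lemmas 6 and 7 now show that every maximizer is strict and has least period $q$.

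Finally, $qD/3<E_m\le \operatorname{diam}(P)\,|y_m|$ and $|y_m|=O(q)$, which gives the distance estimate. In both cases, §2 provides an open set of periodic points around each orbit. ∎

## 5. A bound for every polygon: proof of Theorem 1

As in [1], we round a trajectory of the limiting flow at infinity. The new point is that the rounding tolerance can be an absolute constant. Put the origin at the centroid of $P$. Parallel sides are allowed.

**The flow.** For $y$ not parallel to a side, let $z(y)$ be the maximizer of $\omega(\cdot,y)$ on $P$. The vector field $2(z(y)-z(-y))$ runs clockwise along the level polygons of the norm $H$. It is odd and homogeneous of degree zero. So for each $r>0$ it has a trajectory $\gamma(t)=r\gamma_1(t/r)$ of period $2r$ such that
$$\gamma(t+r)=-\gamma(t),\qquad \gamma'(t)=2\big(a(t)-a(t+r)\big),\qquad a(t):=z(\gamma(t)).$$
In particular,
$$\gamma(t)=\int_t^{t+r}\big(a(s+r)-a(s)\big)\,ds. \tag{9}$$

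Call $t$ *critical* if $\gamma(t)$ is parallel to a side. After a time shift, the critical times form the sets $r\tau_j+r\mathbb Z$ for $0\le j<n$, where $\tau_0=0$ and the $\tau_j$ do not depend on $r$.

Call a positive integer $r$ *good* if every $r\tau_j$ is within $1/16$ of an integer. Let $R=(k+21)16^{n-1}$, and divide the torus $\mathbb R^{n-1}/\mathbb Z^{n-1}$ into cubes of side $1/16$. Some cube contains $k+22$ of the points $(r\tau_j)_{j\ge1}$ with $0\le r\le R$. Taking differences gives $k+21$ good integers in $[1,R]$, at least $k$ of which are $\ge22$.

It therefore suffices to construct an orbit of period $4r$ for each good $r\ge22$.

**An estimate independent of shape.** Let $h=H(\gamma)$. Since $\omega(\gamma',\gamma)=2h$, the curve $\gamma$ encloses area $2rh$. For independent $v,v'\in P-P$, it lies in the parallelogram $|\omega(v,\cdot)|\le h$, $|\omega(v',\cdot)|\le h$, whose area is $4h^2/|\omega(v,v')|$. Hence
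$$|\omega(v,v')|\le2h/r\qquad\text{for all }v,v'\in P-P .$$

Fix adjacent vertices $A,B$. Put $\varphi=\omega(A-B,\cdot)$, $w=\max_{P-P}\varphi$ and $\psi=\varphi\circ\gamma$. Apply $\varphi$ to the identity
$$\omega(v,v')\,\gamma=\omega(\gamma,v')\,v+\omega(v,\gamma)\,v',$$
taking $v=\gamma'/2$ and $v'\in P-P$ with $\varphi(v')=w$. This gives $(2h/r)|\psi|\ge h(w-|\psi'|/2)$, that is,
$$|\psi'|\ge2w-4|\psi|/r. \tag{10}$$

Now let $t\in\mathbb Z+\frac12$ satisfy $a(t)=A$, so that $\psi(t)>0$. The zeros of $\psi$ are critical times, so they are at distance at least $7/16$ from $t$. Since $\gamma$ is convex, $\psi$ is monotone between $t$ and one of the adjacent zeros. Either $\psi(t)\ge w$, or (10) gives $|\psi'|\ge2w(1-2/r)$ on that interval. In both cases
$$\psi(t)\ge\tfrac78\left(1-\tfrac2r\right)w\ge\tfrac{35}{44}\,w. \tag{11}$$

**Rounding.** Put $a_i=a(i+\frac12)$ and $c_i=\sum_{j=1}^{r-1}(a_{i-j}-a_{i+j})$. Then $c_i$ is the integral (9) at $t=i+\frac12$, computed after moving each jump of $a$ to the nearest integer. Each jump moves by at most $1/16$, and $\varphi\circ a$ has total variation $2w$ over a period. Hence
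$$\left|\varphi(c_i)-\psi(i+\tfrac12)\right|\le w/8 .$$

The centroid of a planar convex body is within two thirds of the width from each support line. So $|\varphi|\le2w/3$ on $P$. Since $\frac{35}{44}>\frac18+\frac23$, estimate (11) gives $\varphi(c_i\pm a_{i+r})>0$ whenever $a_i=A$. This holds for both neighbours $B$ of $A$. Thus $a_i$ is the unique maximizer of $\omega(\cdot,c_i\pm a_{i+r})$ for either sign.

Define
$$z_{2i}=a_i,\quad z_{2i+1}=a_{i+r},\quad y_{2i}=c_i+a_{i+r},\quad y_{2i+1}=c_{i+r}-a_i .$$
The identities $c_{i+r}=-c_i$ and $c_{i+1}-c_i=a_i+a_{i+1}-a_{i+r}-a_{i+r+1}$ give (2), and we have just proved strictness.

The word $(a_i)$ has length $2r$ and is ordered and nonconstant. So the orbit has rotation number one and least period $2r$ under $T^2$, hence period $4r$ under $T$. It stays within a bounded distance of the curve $r\gamma_1$, which gives the distance estimate. ∎

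## 6. The hyperbolic plane: proof of Theorem 4

We use the hyperboloid model in the form
$$\mathbb H=\{z\in SL_2(\mathbb R):\operatorname{tr}z=0,\ \det(u,zu)>0\text{ for all }u\ne0\}.$$
Here $z^2=-I$ and $\cosh d(z,z')=-\frac12\operatorname{tr}(zz')$. Geodesics are sections by planes through $0$. The half-turn about $z$ is $x\mapsto zxz^{-1}$, and $T$ applies the half-turn about the support vertex.

Identify the circle at infinity with $\mathbb{RP}^1=\mathbb R/\mathbb Z$ by means of $u(\theta)=(\cos\pi\theta,\sin\pi\theta)$. The action of $z$ has a lift $g_z$ with $\theta<g_z(\theta)<\theta+1$ and $g_z^2=\mathrm{id}+1$. In the Klein model, $g_z(\theta)$ is the other end of the chord from $\theta$ through $z$. With the appropriate orientation, the extension of $T$ to infinity has the lift
$$f=f_P=\min_{z\in P}g_z .$$
This is a homeomorphism. On each of $n$ arcs it agrees with $g_A$ for one vertex $A$.

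Let $\tau$ denote translation number, and put $\rho=\tau(f)$. We use three standard facts [13, Ch. 11]:

- $\tau$ is continuous and monotone in the lift.
- $\tau$ is rational exactly when the circle map has a periodic orbit.
- If $g<f$ everywhere and $\tau(f)$ is irrational, then $\tau(g)<\tau(f)$.

For an integer $p$ and a word $z\in P^q$, put
$$G_z=g_{z_{q-1}}\circ\dots\circ g_{z_0}-p,\qquad W_z=(-1)^pz_{q-1}\cdots z_0 .$$
Then $W_zu(\theta)$ is a positive multiple of $u(G_z\theta)$. If $0<\tau(G_z)<1$, then $W_z$ has no real eigenvector, and it is conjugate in $SL_2(\mathbb R)$ to the rotation by $\alpha=\pi\tau(G_z)$. In that case
$$W_z=(\cos\alpha)I+(\sin\alpha)x\quad\text{for some }x\in\mathbb H. \tag{12}$$

**Lemma 8.** Suppose that $q\rho>p$ and that $\tau(G_z)<\frac12$ for some $z\in P^q$. Then $T$ has an orbit in $\mathbb H$ whose period divides $q$.

*Proof.* Choose $z\in P^q$ minimizing $\tau(G_z)$. Since $G_z\ge f^q-p$, the angle $\alpha$ lies in $(0,\pi/2)$. By (12), $z$ is a local maximum of $\operatorname{tr}W_z$.

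Put $W_0=W_z$ and $W_{m+1}=z_mW_mz_m^{-1}$. Then $W_m=(\cos\alpha)I+(\sin\alpha)x_m$, where $x_{m+1}=z_mx_mz_m^{-1}$ and $x_q=x_0$. Replacing $z_m$ by $\zeta\in P$ changes the half-trace to
$$\tfrac12\operatorname{tr}(W_mz_m^{-1}\zeta)=\cos\alpha\,\cosh d(z_m,\zeta)+\sin\alpha\;\ell_m(\zeta),$$
where $\ell_m(\zeta)=-\frac12\operatorname{tr}(x_mz_m\zeta)$.

Since $\cos\alpha>0$, local maximality forces $\ell_m(\zeta)<0$ for all $\zeta\in P\setminus\{z_m\}$ near $z_m$. The function $\ell_m$ is linear and vanishes at $z_m$. By convexity, it is negative on all of $P\setminus\{z_m\}$.

On traceless matrices, $\operatorname{tr}(xz\zeta)$ is a nonzero alternating trilinear form. So $x_m\ne z_m$, the geodesic through $x_m$ and $z_m$ meets $P$ only at $z_m$, and $P$ lies on the same side of this oriented geodesic for every $m$. Thus $(x_m)$ is a periodic orbit of $T$ or of $T^{-1}$, and either suffices. ∎

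**Proof of (a).** Suppose that $\rho>1/3$, and take $q=3$, $p=1$. A constant word has $\tau(G_z)=1/2$. For three nearby non-collinear points of $P$, the trace of $W_z$ is nonzero and changes sign when two of them are exchanged. By (12), one ordering has $\tau(G_z)<1/2$, so Lemma 8 applies.

Now suppose that $0<\delta<1/(nq)$, where $\delta=q\rho-p$. Put $h=f^q-p$, so that $\tau(h)=\delta$ and $h>\mathrm{id}$. There is a 1-periodic set $S$, with at most $nq$ points per period, such that $h$ agrees with a single $G_z$ between consecutive points of $S$.

If every interval $(h^k(0),h^{k+1}(0))$ met $S$, then $k\le nq\,(h^k(0)+1)$ for all $k\geq 0$. This would give $\delta\ge1/(nq)$. So $h=G_z$ on some interval $[\theta,h(\theta)]$.

Since $2\delta<1$, we get $G_z^2(\theta)=h^2(\theta)<\theta+1$, and hence $\tau(G_z)\le1/2$. Equality would give $G_z^2=\mathrm{id}+1$ by (12), which is false at $\theta$. Lemma 8 applies again. ∎

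**Proof of (b).** A rational $\rho$ gives a periodic orbit at infinity. For irrational $\rho$ and even $k$, the convergents satisfy $0<q_k\rho-p_k<1/(b_{k+1}q_k)$. Now apply (a). ∎

**Proof of (c).** We combine (a) with a Denjoy distortion estimate, in the spirit of the mode-locking results [11, 12].

Let $P$ be exceptional. Use the Klein model centred at an interior point of $P$, and put $P_\lambda=(1+\lambda)P$. For polygons $Q$ near $P$ and small $\lambda>0$, the description by chords gives the following.

- The lift $f_Q$ is Lipschitz in the vertices of $Q$, and it decreases when $Q$ is enlarged.
- We have $f_P\ge f_{P_\lambda}+c\lambda$ for a constant $c>0$.
- The total variation of $\log f_Q'$ on the circle is at most a constant $V$.

Take convergents $p/q<\rho$ with $q\to\infty$; they satisfy $q\rho-p<1/q$. By the standard facts above, there are positive $\lambda=\lambda_q\to0$ such that $g=f_{P_\lambda}$ has translation number $p/q$.

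List the full lift of a periodic orbit of $g$ in increasing order as $(o_j)$, so that $o_{j+q}=o_j+1$ and $g(o_j)=o_{j+p}$. Put
$$I_j=[o_j,o_{j+1}],\qquad\Lambda=\sum_{j=1}^q|I_j|^{-1},\qquad N=n+1,\qquad L=e^{NV}.$$
Any $q$ consecutive images of $I_j$ tile the circle. So for $0\le i\le Nq$, the derivative of $g^i$ on $I_j$ is within a factor $L$ of $|I_{j+ip}|/|I_j|$.

For a lift $h\ge g$ and a fixed $j$, the points $u_i=g^{-i}h^i(o_j)$ are nondecreasing, and
$$g^{i+1}(u_{i+1})-g^{i+1}(u_i)=(h-g)(h^io_j). \tag{13}$$

First take $h=f_P$. For some $j$ we have $u_q<o_{j+1}$. Otherwise $h^q(o_j)\ge o_{j+pq+1}$ for all $j$, which would give $q\rho\ge p+1/q$. For this $j$, (13) and the distortion bound give
$$u_{i+1}-u_i\ge \frac{c\lambda\,|I_j|}{L\,|I_{j+(i+1)p}|}\qquad(0\le i<q).$$
Summing over $i$ gives $c\lambda\Lambda\le L$.

Next take any lift $h$ with $g\le h\le g+s$, where $s=c\lambda/(2NL^2)$. By (13) and the distortion bound, the distance that the points $u_i$ cover inside $I_j$ in $Nq$ steps is at most $LsN\Lambda|I_j|\le|I_j|/2$. So $u_{Nq}<o_{j+1}$, that is, $h^{Nq}(o_j)<o_{j+Npq+1}$, for every $j$. Therefore
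$$0\le q\tau(h)-p\le\frac1{Nq}<\frac1{nq}.$$
It follows that no $n$-gon $Q$ with $g\le f_Q\le g+s$ is exceptional: either its rotation number is $p/q$, or (a) applies.

Fix a sufficiently small $\kappa>0$, independent of $q$. Let $Q$ have its vertices within $\kappa^2\lambda$ of those of $P_{(1-\kappa)\lambda}$. Then $Q\subset P_\lambda$, and the vertices of $Q$ are within $O(\kappa\lambda)$ of those of $P_\lambda$. Hence $g\le f_Q\le g+s$.

So, for arbitrarily small $\lambda$, there is a ball of radius $\kappa^2\lambda$ at distance $O(\lambda)$ from $P$ that contains no exceptional polygon. This holds at every exceptional $P$. The exceptional set is therefore nowhere dense, and it has measure zero by the Lebesgue density theorem. ∎
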